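# A short proof of Bonnel's duality theorem for Langlands data of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnel introduced explicit operators $\mathrm{CT}_{\mathfrak s}$ on the good parity Langlands data of $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$. His main theorem says that they are Aubert dual to the operators that add a maximal segment. We describe $\mathrm{CT}_{\mathfrak s}$ by a single greedy chain, in which empty segments are allowed, and prove the theorem by one induction along that chain. We also show that the printed definition of $\mathrm{CT}_{\mathfrak s}$ needs three corrections in boundary cases.

## 1. Introduction

Let $G$ be a symplectic or split odd special orthogonal group over a non-archimedean local field of characteristic $0$. Fix a supercuspidal line $\mathbb Z_\rho$ of good parity. Its exponents form the set $L=\mathbb Z$ if $\rho$ has the same type as $G$, and $L=\frac12+\mathbb Z$ otherwise.

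A *segment* is an interval $[x,y]$ of $L$ with $x\le y$. It is *positive*, *centred* or *negative* according to the sign of $d[x,y]=x+y$. Its *mirror* is $[x,y]^\vee=[-y,-x]$. We write $C_j=[-j,j]$.

A *datum* $N$ is a finite mirror-invariant multiset of segments, with a sign $\varepsilon_N(C_j)$ for each $C_j$ that occurs. These are the symmetrical Langlands data of [LM]. Let $n(N)$ be the number of centred segments of $N$, with multiplicity.

A *block* $\mathfrak s$ is a positive segment $s$ or a signed centred segment $(C_e,\eta)$. Put $\tilde{\mathfrak s}=s+s^\vee$ in the first case and $\tilde{\mathfrak s}=\mathfrak s$ in the second. Every datum is uniquely a sum of terms $\tilde{\mathfrak s}$. Write $\mathfrak s'\le'\mathfrak s$ if $\mathfrak s'=\mathfrak s$, or $\mathfrak s'$ has a smaller end, or $\mathfrak s'$ has the same end and is strictly shorter. Let $\mathrm{Symm}^{\le'\mathfrak s}$ be the set of data whose blocks are all $\le'\mathfrak s$. On this set put $\mathrm T_{\mathfrak s}(X)=X+\tilde{\mathfrak s}$.

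### Previous results

Aubert's involution [Au] was computed for $\mathrm{GL}_n$ by Mœglin and Waldspurger [MW], and for our groups by Atobe and Mínguez [AM]. Lanard and Mínguez [LM] attach to each datum $N\ne0$ a block $\mathfrak s(N)$ and a smaller datum $N^\#$, recalled in §2, and set
$$\mathrm{AD}(0)=0,\qquad \mathrm{AD}(N)=\tilde{\mathfrak s}(N)+\mathrm{AD}(N^\#).$$
They prove that $\mathrm{AD}$, applied line by line, gives the Langlands data of the Aubert dual [LM, Theorem 5.4.1].

Bonnel constructed the operators $\mathrm{CT}_{\mathfrak s}$ and stated the following result [B, Theorem 5.1.1].

**Theorem 1.** *For every block $\mathfrak s$ and every datum $M$ with $\mathrm{AD}(M)\in\mathrm{Symm}^{\le'\mathfrak s}$,*
$$\mathrm{AD}(\mathrm{CT}_{\mathfrak s}(M))=\mathrm T_{\mathfrak s}(\mathrm{AD}(M)).$$

Since $\mathrm{AD}$ is an involution, the hypothesis says that $M$ lies in $\mathrm{DSymm}^{\le'\mathfrak s}=\mathrm{AD}(\mathrm{Symm}^{\le'\mathfrak s})$, and the conclusion is Bonnel's commutative square.

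With the definition of $\mathrm{CT}_{\mathfrak s}$ exactly as printed in [B], the statement fails in some boundary cases. We prove it, for all $\mathfrak s$ and $M$ as above, for the corrected operator defined in §2. Section 5 matches the two definitions and shows by counterexamples that the corrections are necessary.

The only earlier proof I know is the one in [B, §5]. It runs the Lanard–Mínguez algorithm on $\mathrm{CT}_{\mathfrak s}(M)$. This requires a six-case analysis of labels, separate arguments for several kinds of added segments, and a further case analysis of where the algorithm stops. It also uses [LM, Proposition 7.1.5], which says that $\mathfrak s(N)$ is the greatest block of $\mathrm{AD}(N)$.

### What is new

1. We allow empty segments. Bonnel's two chains, his added segments of lengths one and two, his correction term and his special sign rules then become instances of one rule.
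2. We compose the algorithms in the other order and prove $\mathrm{CT}_{\mathfrak s(N)}(N^\#)=N$. This identity has no hypothesis, and the stopping point of the Lanard–Mínguez chain is given in advance.
3. The maximality of $\mathfrak s(N)$ follows from the same induction, so we do not need to quote it.

The proof uses only the definition of $\mathrm{AD}$, and no lemma of [B] or [LM]. The ascending chain is Bonnel's idea. Retracing a greedy path is the classical way to invert the Robinson–Schensted–Knuth and Hillman–Grassl [HG] algorithms; see [GL] for the relation between the former and the Mœglin–Waldspurger algorithm.

## 2. The two algorithms

### Rows and links

*Row $j$* of a datum is the following set of labelled segments with end $j$:

- each non-centred segment of the datum with end $j$, labelled by the sign of $d$;
- $C_j^0$, if the multiplicity of $C_j$ is odd;
- $C_j^-$ and $C_j^+$, if that multiplicity is at least $2$.

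The labels $-1,0,+1$ are written $\le0,\ =0,\ \ge0$ in [LM]. Equalities between segments ignore labels unless labels are displayed.

Order each row by the *height*
$$h(u)=d(u)+\operatorname{label}(u).$$
Centred elements have $|h|\le1$, and the others have $|h|\ge2$.

Let $u$ end at $j-1$ and $v$ end at $j$. In the order of [LM], $u\prec v$ means one of three things: $u$ has a smaller label; both labels are $0$; or the labels are equal and nonzero and $u$ begins strictly before $v$. Write $u\lhd v$ if $u\prec v$ and the *sign condition* holds: if $u$ and $v$ are both centred, their signs are opposite.

The segment $u$ begins strictly before $v$ exactly when $d(v)\ge d(u)+2$. Comparing labels therefore gives the following three descriptions.

**(H)** If $u,v$ are not both centred, then $u\lhd v$ if and only if $h(v)\ge h(u)+2$.

**(D)** If $h(v)\in\{0,1,2\}$, then $u\lhd v$ if and only if $h(u)\le0$ and the sign condition holds. For all other $v$, we have $u\lhd v$ if and only if $u$ begins strictly before $v$.

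**(A)** If $h(u)\in\{0,-1,-2\}$, then $u\lhd v$ if and only if $h(v)\ge0$ and the sign condition holds. For all other $u$, we have $u\lhd v$ if and only if $u$ begins strictly before $v$.

### Descent (Lanard–Mínguez)

The *terminal* elements are $C_0^0$, $C_0^+$, $[\frac12,\frac12]$, and also $C_{1/2}^0$ and $C_{1/2}^+$ when their sign is $-1$. They all have height $0$, $1$ or $2$.

Let $e$ be the largest end in a datum $N\neq 0$, and let $\Delta_e$ be the highest element of row $e$. If $\Delta_{j+1}$ is not terminal, let $\Delta_j$ be the highest $u$ in row $j$ with $u\lhd\Delta_{j+1}$, if there is one. This gives a chain $\Delta_e,\dots,\Delta_b$, indexed by ends.

If $\Delta_b$ is not terminal, put $\kappa=1$ and $\mathfrak s(N)=[b,e]$. If it is terminal, put $\kappa=-1$ and $\mathfrak s(N)=(C_e,\eta)$, where
$$\eta=(-1)^{n(N)+1}\varepsilon_N(C_0)\ \text{ if }L=\mathbb Z,\qquad \eta=(-1)^{n(N)}\ \text{ otherwise.}$$

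Call a term of the chain

- *single* if it is centred with label $\ge0$;
- *twinned* if it is non-centred and its mirror is also a term;
- *ordinary* otherwise.

The datum $N^\#$ is obtained by making the following replacements simultaneously, one for each term $\Delta_j=[x,j]$:
$$\begin{aligned}
[x,j]&\ \longrightarrow\ [x+1,j-1]&&\text{(single or twinned)},\\
[x,j]+[x,j]^\vee&\ \longrightarrow\ [x,j-1]+[x,j-1]^\vee&&\text{(ordinary)}.
\end{aligned}\tag{1}$$
A symbol $[x,y]$ with $x>y$ counts as zero in a datum. The signs are
$$\varepsilon_{N^\#}(C_j)=\begin{cases}\kappa\,\varepsilon_N(C_{j+1})&\text{if $\Delta_{j+1}$ is single},\\ -\kappa\,\varepsilon_N(C_j)&\text{if } d(\Delta_{j+1})=1,\\ \kappa\,\varepsilon_N(C_j)&\text{otherwise.}\end{cases}\tag{2}$$
Here and below, a condition on a term that does not exist is false.

This is the algorithm of [LM, §5]. There one cuts the end of each term and the beginning of its contragredient. The single and twinned terms are those that receive both cuts.

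### Ascent (the operator $\mathrm{CT}_{\mathfrak s}$)

Given a datum $M$, enlarge every row $j$ by the *empty segment* $E_j=[j+1,j]$, labelled by the sign of $d(E_j)=2j+1$. It is the highest element of its row. The centred one, $E_{-1/2}=C_{-1/2}$, has label $0$ and is given the sign $+1$.

We define a chain $\Theta_b,\dots,\Theta_e$, where $\Theta_j$ ends at $j-1$. Its first term is chosen as follows.

- If $\mathfrak s=[b,e]$, put $\kappa=1$ and let $\Theta_b$ be the lowest element of the enlarged row $b-1$.
- If $\mathfrak s=(C_e,\eta)$, put $\kappa=-1$ and $\sigma=(-1)^{n(M)+1}\eta$.
  - For $L=\mathbb Z$, put $b=0$ and let $\Theta_b$ be the formal symbol $C_{-1}=[1,-1]$, with label $0$ and sign $\sigma$.
  - For $L=\frac12+\mathbb Z$, put $b=\frac12$ and let $\Theta_b=C_{-1/2}$, with sign $+1$. Its label is $0$ if $\sigma=1$, and $+1$ if $\sigma=-1$.

Then let
$$\Theta_{j+1}=\text{the lowest $v$ in the enlarged row $j$ with }\Theta_j\lhd v.$$
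This exists because $\Theta_j\lhd E_j$.

Call a term of this chain *single* if it is centred with label $\le0$. Define *twinned* and *ordinary* as before. The datum $\mathrm{CT}_{\mathfrak s}(M)$ is obtained by applying (1) from right to left, once for each $\Theta_j$. Its signs are
$$\bar\varepsilon(C_j)=\begin{cases}\kappa\,\varepsilon_M(\Theta_j)&\text{if $\Theta_j$ is single},\\ -\kappa\,\varepsilon_M(C_j)&\text{if } d(\Theta_j)=-1,\\ \kappa\,\varepsilon_M(C_j)&\text{otherwise.}\end{cases}\tag{3}$$
The proof will show that, for $M$ as in Theorem 1, all the signs called for here exist.

## 3. The ascent undoes the descent

We first record what greediness and mirror symmetry imply for the descending chain of $N$.

**Lemma 2.**

(a) *If $d(\Delta_{j+1})\ge2$ and $\Delta_j$ is centred, then $\Delta_j$ is single.*

(b) *Let $\Delta_{j+1}$ be non-terminal with $d(\Delta_{j+1})=1$. If $C_j\in N$, then $\Delta_j$ is centred and $\Delta_{j+1}$ is ordinary. Otherwise $\Delta_j=\Delta_{j+1}^\vee$.*

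(c) *If $\Delta_k=[x,k]$ and $h(\Delta_k)\notin\{0,1,2\}$, then no ordinary term equals $[x-1,k-1]^\vee$.*

(d) *If $\Delta_j=[x-1,j]$ is twinned and $\Delta_{j+1}=[x,j+1]$, then $\Delta_{j+1}$ is not ordinary.*

(e) *If $\Delta_{j+1}=[x,j+1]$ is twinned and $[x,j]$ is a non-centred segment of $N$, then $\Delta_j=[x-1,j]$ and $\Delta_j$ is twinned.*

(f) *No twinned term has length one. If $\kappa=1$, then $b+e>0$.*

*Proof.* (a) Every labelled copy of $C_j$ is $\lhd\Delta_{j+1}$, and the highest has label $\ge0$.

(b) By (D), $\Delta_j$ is the highest element of row $j$ of height $\le0$. This is a copy of $C_j$ if $C_j\in N$. Otherwise it is $[-j-1,j]=\Delta_{j+1}^\vee$.

(c) If a term equals $[x-1,k-1]^\vee$, then $[x-1,k-1]\in N$, so $\Delta_{k-1}=[x-1,k-1]$ by (D). If this segment is non-centred, the term is twinned. If it is centred, the term is $\Delta_{k-1}$, which is single by (a).

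(d) The twin of $\Delta_j$ is $[-j,1-x]$. If its height is $2$, it ends at $j+1$, so $\Delta_{j+1}$ is twinned. Otherwise apply (c) to it.

(e) The twin of $\Delta_{j+1}$ is $\Delta_{-x}=[-j-1,-x]$. The non-centred element $w=[-j,-x]$ lies in the same row, has height one greater, and was not chosen. So $-x<e$, and (H) forces
$$h(\Delta_{1-x})=h(\Delta_{-x})+2=h(w)+1.$$
Since $|h(w)|\ge2$, the term $\Delta_{1-x}$ has the same label as $w$ and equals $[-j,1-x]$. Its mirror $[x-1,j]$, with the opposite label, has height $h(\Delta_{j+1})-2$. The term $\Delta_{j+1}$ is not terminal, since $d(\Delta_{j+1})\ne0,1$. So this mirror is $\Delta_j$, by (H). It is non-centred, since otherwise the chain would contain two elements of one row.

(f) Suppose $[k,k]$ and $[-k,-k]$ are terms, with $k>0$ minimal. The chain reaches a negative row, so no term is terminal, and $k\ge1$. By (A), $\Delta_{1-k}=[1-k,1-k]$, and by (d) this term is not ordinary. It is therefore terminal if $k=1$, and contradicts minimality if $k>1$.

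Finally, $b\ge-e$ by symmetry. Equality forces $\Delta_b=[-e,-e]$ and $\Delta_e=[e,e]$. Then $e=0$ and $\Delta_e$ is terminal. ∎

**Proposition 3.** *For every datum $N\ne0$ we have $\mathrm{CT}_{\mathfrak s(N)}(N^\#)=N$.*

*Proof.* Put $M=N^\#$, and let $(\Theta_j)$ be its ascending chain for $\mathfrak s(N)$. The two algorithms use the same $b$, $e$ and $\kappa$. Write $\Delta_j=[x_j,j]$, and let $D_j$ be what remains of it in (1):
$$D_j=[x_j,j-1]\ \text{ if $\Delta_j$ is ordinary},\qquad D_j=[x_j+1,j-1]\ \text{ otherwise}.$$
We prove by induction that, for $b\le j\le e$,
$$\Theta_j=D_j,\quad\text{and $\Theta_j$ is single if and only if $\Delta_j$ is single.}\tag{$P_j$}$$

**Step 1: the start when $\kappa=-1$.** A replacement (1) changes the parity of $n$ exactly when it shortens a single $C_0$ or $C_{1/2}$. So $n(N)-n(M)$ is odd exactly when $\Delta_b$ is single. For $L=\mathbb Z$ this gives $\sigma=-\varepsilon_N(C_0)$. For $L=\frac12+\mathbb Z$ it gives $\sigma=1$ exactly when $\Delta_b$ is single. In both cases $(P_b)$ holds.

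For either value of $\kappa$, the statement $(P_j)$ implies
$$\varepsilon_M(\Theta_j)=\kappa\,\varepsilon_N(C_j)\quad\text{if $\Delta_j$ is single.}\tag{4}$$
For $j\ge1$ this is (2), and for $j=0$ we have just checked it. For $j=\frac12$ both sides are $+1$, by the definition of terminal elements.

**Step 2: a gap in row $j$.** Assume either that $b\le j<e$ and $(P_j)$ holds, or that $j=b-1$ and $\kappa=1$. This step and the next prove $(P_{j+1})$.

The term $\Delta_{j+1}$ is not terminal. Together with Lemma 2(f), this shows that $D_{j+1}=[q,j]$ with $q\le j+1$. So $D_{j+1}$ occurs in the enlarged row $j$ of $M$.

Call an element $v$ of that row *eligible* if $\Theta_j\lhd v$. When $j=b-1$, call every element eligible. Thus $\Theta_{j+1}$ is the lowest eligible element. Put
$$p=\begin{cases}-\infty&\text{if } j=b-1,\\ x_j+1&\text{if $\Delta_j$ is twinned},\\ x_j&\text{otherwise.}\end{cases}$$
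By $(P_j)$, we have $p=-j$ exactly when $h(\Theta_j)\in\{0,-1,-2\}$. So (A) gives the following test.

**(E)** If $p\ne-j$, then $[z,j]$ is eligible if and only if $z>p$. If $p=-j$, the eligible elements are those of height $\ge0$ that satisfy the sign condition. In both cases a non-centred $[z,j]$ is eligible if and only if $z>p$.

Likewise (D) gives, for non-centred $[z,j]$,
$$[z,j]\lhd\Delta_{j+1}\iff\begin{cases}z<q-1&\text{if $\Delta_{j+1}$ is twinned},\\ z<q&\text{otherwise.}\end{cases}\tag{5}$$

*Claim: no non-centred eligible element is lower than $D_{j+1}$.*

Such an element would be a segment $w=[z,j]$ of $M$ with $p<z<q$. Since $w\ne D_{j+1}$, (1) leaves two possibilities.

- *$w\in N$.* Since $w$ was not chosen by the descent although $z>p$, it is not $\lhd\Delta_{j+1}$. By (5), $\Delta_{j+1}$ is twinned and equals $[z,j+1]$. Lemma 2(e) gives $p=z$, a contradiction.
- *$w=D_k^\vee$ with $\Delta_k$ ordinary.* Then $\Delta_k^\vee=[z-1,j]\in N$. If this segment is non-centred, it is $\lhd\Delta_{j+1}$ by (5). As $z-1\ge p$, it must be $\Delta_j$, so $\Delta_k$ is twinned. If it is centred, then $k=j$ and $d(\Delta_{j+1})\ge q+j\ge2$, so $\Delta_k$ is single by Lemma 2(a). Both conclusions contradict that $\Delta_k$ is ordinary.

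This proves the claim.

**Step 3: the next term.** There are three cases.

*Case I: $D_{j+1}$ is non-centred.* If $\Delta_j$ exists, then $x_j<x_{j+1}$ by (D) and Lemma 2(b). Hence
$$p\le x_j+1\le x_{j+1}\le q,$$
and Lemma 2(d) excludes equality throughout. So $D_{j+1}$ is eligible.

By the claim, it remains to exclude a lower eligible copy of $C_j$. Such a copy would give $p\le-j<q$. Then $C_j$ is nonempty and was not created by (1), so $C_j\in N$. Also $d(\Delta_{j+1})\ge q+j>0$, and Lemma 2(b) excludes $d(\Delta_{j+1})=1$. So every copy of $C_j$ in $N$ is $\lhd\Delta_{j+1}$. Hence $\Delta_j$ exists and $-j\le x_j\le p\le-j$. By Lemma 2(a), $\Delta_j$ is single. By (2) and (4), $C_j$ and $\Theta_j$ then have the same sign in $M$, so the copy is not eligible.

*Case II: $D_{j+1}=C_j$, and $\Delta_j$ is absent or non-centred.* By Lemma 2(b), $\Delta_{j+1}$ is single. So $\Delta_j$, if present, is negative. It is not a twinned $[-j-1,j]$, because the twin would be $\Delta_{j+1}$. Hence $p<-j$, and every copy of $C_j$ is eligible. By the claim, $\Theta_{j+1}$ is the lowest copy, which is single.

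*Case III: $D_{j+1}=C_j$, and $\Delta_j$ is centred.* By (D), $\Delta_j$ is $C_j^0$ if $C_j$ has odd multiplicity in $N$, and $C_j^-$ otherwise. Its replacement removes one or two copies respectively, and so leaves an even number. The replacement of $\Delta_{j+1}$ adds one copy if $\Delta_{j+1}$ is single, and two otherwise. In both situations (2) and the sign condition give
$$\varepsilon_M(C_j)=-\kappa\,\varepsilon_N(C_j).\tag{6}$$
Here $p=-j$, and (4) and (6) show that the sign condition in (E) holds. So $\Theta_{j+1}$ is the lowest element of height $\ge0$. It is $C_j^0$ if $\Delta_{j+1}$ is single, and $C_j^+$ otherwise.

This proves $(P_j)$ for all $j$.

**Step 4: the segments are restored.** It suffices to show that the two chains have the same twinned indices. If $\Delta_j$ and $\Delta_k$ are twins, then $D_j$ and $D_k$ are non-centred mirrors.

Conversely, let $D_j=D_k^\vee$ with $D_k$ negative. Neither $\Delta_j$ nor $\Delta_k$ is single. If both were ordinary, then $h(\Delta_k)<0$ and $\Delta_j=[x_k-1,k-1]^\vee$, contrary to Lemma 2(c). So one of them is twinned. Its twin is the other, because the $D_i$ have distinct ends.

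Thus $\Theta_j$ and $\Delta_j$ have the same type, and the ascent reverses every replacement (1).

**Step 5: the signs are restored.** Let $C_j\in N$.

If $\Delta_j$ is single, then (3) and (4) give $\bar\varepsilon(C_j)=\varepsilon_N(C_j)$.

If $\Delta_j=C_j^-$, then $j<e$, and (A) and Lemma 2(a),(b) put us in Case III. Since $d(\Theta_j)=-1$, equations (3) and (6) give the same conclusion.

Otherwise $\Delta_j$ is absent or non-centred, and $C_j$ remains in $M$. Lemma 2(b) excludes $d(\Delta_{j+1})=1$. If $\Delta_{j+1}$ is single, it has the same sign as $C_j$, or else $\Delta_j$ would be centred. So (2) gives $\varepsilon_M(C_j)=\kappa\,\varepsilon_N(C_j)$. Also $d(\Theta_j)=-1$ is impossible, since $\Delta_j$ would then have a twin $\Delta_{j+1}$ with $d=1$. The last line of (3) applies and gives $\bar\varepsilon(C_j)=\varepsilon_N(C_j)$. ∎

## 4. Proof of Theorem 1

The next lemma recovers the maximality statement of [LM, Proposition 7.1.5].

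**Lemma 4.** *If $M=N^\#\ne0$, then $\mathfrak s(M)\le'\mathfrak s(N)$.*

*Proof.* Keep the notation above, and continue the ascending chain of $M$ by one term. Adding $[e+1,e+1]$ and its mirror to $N$ only prefixes the ordinary term $[e+1,e+1]$ to the descending chain. It does not change $M$ or $\Theta_b$. So $(P_{e+1})$ for this larger datum gives
$$\Theta_{e+1}=E_e.\tag{7}$$

Suppose $\mathfrak s(M)\not\le'\mathfrak s(N)$. All ends in $M$ are at most $e$, so the descending chain of $M$ has the form $\Gamma_e,\dots,\Gamma_c$. We claim that $h(\Theta_{j+1})\le h(\Gamma_j)$ for some $j$.

- If $\kappa=1$ and $c<b$, take $j=b-1$.
- If $\kappa=1$ and $c\ge b$, then $\Gamma_c$ must be terminal. The term $\Theta_c$ is negative or equals $E_{-1/2}$, so $\Theta_c\lhd\Gamma_c$. Take $j=c$.
- If $\mathfrak s(N)=(C_e,\eta)$, then $\mathfrak s(M)=(C_e,-\eta)$ and $c=b$. The formula for the sign of $\mathfrak s(M)$ gives $\sigma=-\varepsilon_M(C_0)$ if $L=\mathbb Z$, and $\sigma=1$ otherwise. Again $\Theta_c\lhd\Gamma_c$. Take $j=c$.

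If $h(\Theta_{j+1})\le h(\Gamma_j)$ and $j<e$, then $\Gamma_j\lhd\Gamma_{j+1}$ and (D) give $\Theta_{j+1}\lhd\Gamma_{j+1}$. Hence $h(\Theta_{j+2})\le h(\Gamma_{j+1})$. By induction $h(\Theta_{e+1})\le h(\Gamma_e)<h(E_e)$, contradicting (7). ∎

*Proof of Theorem 1.* By Lemma 4 and induction, $\mathfrak s(N)$ is the greatest block of $\mathrm{AD}(N)$. So $\mathrm{AD}(N)$ determines $\mathfrak s(N)$ and $\mathrm{AD}(N^\#)$. By Proposition 3 and induction on total length, $\mathrm{AD}$ is injective.

The replacements (1) remove exactly the points of $\tilde{\mathfrak s}(N)$, so $\mathrm{AD}$ preserves the multiset of points of a datum. Only finitely many data have a given multiset of points. Hence $\mathrm{AD}$ is bijective.

Now let $\mathrm{AD}(M)\in\mathrm{Symm}^{\le'\mathfrak s}$, and choose $N$ with $\mathrm{AD}(N)=\mathrm{AD}(M)+\tilde{\mathfrak s}$. The greatest block of this datum is $\mathfrak s$. So $\mathfrak s(N)=\mathfrak s$ and $\mathrm{AD}(N^\#)=\mathrm{AD}(M)$, whence $N^\#=M$. Proposition 3 gives $N=\mathrm{CT}_{\mathfrak s}(M)$. ∎

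As in [B], iteration gives the ascending algorithm. If $\mathfrak s_1\le'\dots\le'\mathfrak s_r$, then
$$\mathrm{AD}(\tilde{\mathfrak s}_1+\dots+\tilde{\mathfrak s}_r)=\mathrm{CT}_{\mathfrak s_r}\circ\dots\circ\mathrm{CT}_{\mathfrak s_1}(0).$$
Taking all blocks centred produces each co-tempered datum exactly once, which is [B, Theorem 6.2.1].

## 5. Comparison with the printed definition

This section identifies our operator with that of [B, §§4.3–4.4], whose notation we use. It plays no part in the proof.

We first fix two misprints. The two values of $\varepsilon_0'$ are interchanged in its definition; the proof and examples in [B] use $\varepsilon_0'=\kappa$. Also, in the tests on $\eta$ that define $\Theta^{\mathfrak s}$ and $\delta$, the symbol $\eta_0$ should be $\alpha_0$, as in [B, §6.1]. Here $\alpha_0=\varepsilon_M(C_0)$ if $C_0\in M$, and $\alpha_0=-1$ otherwise.

### The dictionary

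**The chain.** Let $\mathfrak s=[b,e]$. The initial run of nonempty terms of our chain is Bonnel's $\Theta^{b-1}$. By (A), an empty term is followed by an empty term, except possibly after $E_{-1}$ or $E_{-1/2}$. The nonempty terms following that exception form his second chain $\Theta^{\tilde1-1,0}$. If the initial run stops exactly in row $-1$ or $-\frac12$, this second chain is empty, since its first term would have continued the run. So our nonempty terms form his $\Theta^{\mathfrak s}$, subject to corrections 1 and 2 below.

For centred $\mathfrak s$, our choice of $\Theta_b$ gives no nonempty term if $\eta=(-1)^{n(M)+1}\alpha_0$. Otherwise it gives the chain $\Theta^{\tilde1-1,0}$. This is his rule.

**The extensions.** His map $\iota'$ fixes exactly the centred elements of label $\le0$. So reversing (1) on the nonempty terms produces his $\tilde{\mathfrak m}$. The indices of these terms form his set $T$.

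**The added segments.** For centred $\mathfrak s$, our first term contributes his $\delta$. Any other empty term $\Theta_i=[i,i-1]$ is single or twinned exactly when $\Theta_{1-i}$ is also such an empty term. This is his condition $i\in I$. In that case $\Theta_i$ contributes $[i-1,i]$, and otherwise it contributes $[i,i]+[-i,-i]$. We obtain his formula
$$\bar{\mathfrak m}=\tilde{\mathfrak m}+\sum_{i\in I}[i-1,i]+\sum_{i\in I^c}\big([i,i]+[-i,-i]\big)+\delta .$$

**The signs.** For $j\ge1$, the three lines of (3) are his three rules for $\tilde\varepsilon$. For centred $\mathfrak s$, (3) gives $C_0$ the sign $(-1)^{n(M)}\eta$. It gives $C_{1/2}$ the sign $-1$ if $\sigma=1$, and the sign $-\varepsilon_M(C_{1/2})$ otherwise. These are also his values.

### The three corrections

All three concern non-centred $\mathfrak s$ only.

1. When $\Theta^{b-1}$ is empty, his parameter $f$ must be $b-1$ rather than $b$.
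2. His sign requirement on the first term of $\Theta^k$ must be imposed only for $\Theta^{k,0}$.
3. The signs of $C_0$ and $C_{1/2}$ must be given by the general rule (3). His special rules test only whether these segments occur in the chain.

The table gives a counterexample to each printed rule. In each row $\mathfrak s$ ends after every segment of $M$, so the hypothesis of Theorem 1 holds.

| | $M$ | $\mathfrak s$ | Printed output $N'$ | $\mathfrak s(N')$ | Correct output |
|---|---|---|---|---|---|
| 1 | $(C_0,+)$ | $[0,1]$ | $[-1,0]+(C_0,+)+[0,1]$ | $(C_1,+)$ | $2(C_0,-)+(C_1,+)$ |
| 2 | $(C_{1/2},+)$ | $[\frac32,\frac32]$ | $[-\frac32,-\frac32]+(C_{1/2},+)+[\frac32,\frac32]$ | $[\frac12,\frac32]$ | $(C_{3/2},+)$ |
| 3 | $2(C_0,+)$ | $[1,1]$ | $(C_0,-)+(C_1,+)$ | $(C_1,+)$ | $(C_0,+)+(C_1,+)$ |

In each row $\mathfrak s(N')\ne\mathfrak s$, so $\mathrm{AD}(N')\ne\mathrm T_{\mathfrak s}(\mathrm{AD}(M))$. Since $\mathrm{AD}$ is injective, the operator of §2 is the only one on $\mathrm{DSymm}^{\le'\mathfrak s}$ for which Theorem 1 holds.
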